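\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}
\parskip=\medskipamount

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\af}{{\mathfrak a}}
\newcommand{\gf}{{\mathfrak g}}
\newcommand{\mf}{{\mathfrak m}}
\newcommand{\uf}{{\mathfrak u}}
\newcommand{\Sf}{{\mathfrak S}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\ba}{\backslash}
\newcommand{\cu}{\mathrm{cus}}
\newcommand{\pl}{\mathrm{pl}}
\newcommand{\SL}{\operatorname{SL}}
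\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Plane waves and Weyl's law for $\SL_n$]
{Plane waves and Weyl's law for the cuspidal spectrum of $\SL_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of M\"uller's theorem that the cusp forms of a fixed
$\SO(n)$-type on a congruence quotient of $\SL_n(\R)$ obey Weyl's law. The main
point is that the Poincar\'e series of a generic plane wave, cut off to a
compact set, becomes cuspidal as the frequency grows. This is seen with the
Hecke operators at two primes. The proof uses no trace formula, no Eisenstein
series and no Paley--Wiener theorem, and it includes the upper bound.
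\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Let $n\ge2$, $G=\SL_n(\R)$ and $K=\SO(n)$. We give $X=G/K$ the metric defined by
the Killing form and put $d=\dim X$. Let $\Gamma\subset\SL_n(\Q)$ be a
congruence subgroup, that is, a group containing some principal congruence
subgroup $\Gamma(N)\subset\SL_n(\Z)$ with finite index. The eigenvalues of cusp
forms for $\Gamma$ are, for the most part, embedded in a continuous spectrum,
and this is the obstacle to counting them. The purpose of this paper is to
remove the obstacle by a direct argument.

We first fix the notation. For an irreducible unitary representation
$(\sigma,V_\sigma)$ of $K$, let $L^2(\Gamma\ba G,\sigma)$ be the space of
functions $f\colon G\to V_\sigma$ with
$$f(\gamma gk)=\sigma(k)^{-1}f(g)\quad(\gamma\in\Gamma,\ k\in K),\qquad
\|f\|^2=\int_{\Gamma\ba X}|f|^2\,dx<\infty.$$
The negative of the Casimir element defines a selfadjoint elliptic operator
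$\Delta$ in this space, which is bounded from below. Let
$L^2_{\cu}(\Gamma\ba G,\sigma)$ consist of those $f$ whose constant terms along
all proper rational parabolic subgroups vanish. This closed subspace reduces
$\Delta$. It has an orthonormal basis of cusp forms $\phi_j$ with
$\Delta\phi_j=\lambda_j\phi_j$ and $\lambda_j\to\infty$ (see \cite{HC}). Put
$$N^\Gamma_{\cu}(\lambda,\sigma)=\#\{j\mid\lambda_j\le\lambda\},\qquad
C_d=\frac{1}{(4\pi)^{d/2}\,\Gamma(d/2+1)}.$$

For $n=2$ and trivial $\sigma$, the asymptotic behaviour of the counting
function was found by Selberg \cite{Se}, and Sarnak \cite{Sa1} conjectured the
corresponding law in higher rank. Donnelly \cite{Do} proved the sharp upper
bound for torsion free lattices, and Miller \cite{Mil} settled the spherical
case for $\SL_3(\Z)$. M\"uller \cite{Mu1} treated all $n$, all $\Gamma(N)$ and
all $\sigma$, using Arthur's trace formula, Rankin--Selberg $L$-functions and
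the classification of the residual spectrum. See \cite{Mu2} for other groups.

A much simpler method, for trivial $\sigma$ and split adjoint groups, is due to
Lindenstrauss and Venkatesh \cite{LV}. They observed that the parameters of an
Eisenstein series at different places are related. With the spherical
Paley--Wiener theorem they turned this relation into convolution operators with
cuspidal image, which they inserted into a pre-trace formula. Maiti \cite{Mai}
extended their method to arbitrary $\sigma$ and torsion free $\Gamma$, by means
of Arthur's Paley--Wiener theorem and multipliers and the Plancherel formula of
the group. Both papers take the upper bound from \cite{Do}. Finis and Lapid
\cite{FL} obtained a remainder term in the spherical case by amplifying the
non-cuspidal part of Arthur's trace formula with Hecke operators at many primes.

We shall give a new proof of the following theorem. For $\Gamma=\Gamma(N)$,
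$N\ge1$, it is the main theorem of \cite{Mu1}.

\begin{theo}\label{th0.1}
Let $n\ge2$, let $\Gamma\subset\SL_n(\Q)$ be a congruence subgroup, and let
$\sigma$ be an irreducible unitary representation of $\SO(n)$ which is trivial
on $\Gamma\cap\{\pm1\}$. Then
$$N^\Gamma_{\cu}(\lambda,\sigma)\sim
\dim(\sigma)\,C_d\vol(\Gamma\ba X)\,\lambda^{d/2}$$
as $\lambda\to\infty$.
\end{theo}

The condition on $\sigma$ is necessary, since otherwise
$L^2(\Gamma\ba G,\sigma)=0$. It is used, although not displayed in the
statement, in the preprint version of \cite{Mu1}.

There is also an ad\`elic form. Let $K_f\subset\GL_n(\A_f)$ be an open compact
subgroup and put $X(K_f)=\R_{>0}\GL_n(\Q)\ba\GL_n(\A)/KK_f$. For a cuspidal
automorphic representation $\pi=\pi_\infty\otimes\pi_f$ of $\GL_n(\A)$ which is
trivial on $\R_{>0}$, let $\lambda_\pi$ be the Casimir eigenvalue of
$\pi_\infty|_G$.

\begin{theo}\label{th0.2}
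Assume that $\sigma(-1)=1$ if $n$ is even and $-1\in K_f$. Then
$$\sum_{-\lambda_\pi\le\lambda}\dim\bigl(\pi_f^{K_f}\bigr)
\dim\bigl(\pi_\infty\otimes V_\sigma\bigr)^K\sim
\dim(\sigma)\,C_d\vol(X(K_f))\,\lambda^{d/2}$$
as $\lambda\to\infty$.
\end{theo}

Let us explain the method. Multiply a plane wave of frequency $r$ on $X$ by any
compactly supported amplitude of type $\sigma$, and sum over $\Gamma$. We show
that, for almost every direction of the wave, the distance from the resulting
function $f_r$ to $L^2_{\cu}$ tends to zero as $r\to\infty$. The proof rests on
three observations. Fix two primes $p,q$.
\begin{enumerate}
\item On the non-cuspidal spectrum, a partial product of the Satake parameters
at $p$ equals $p^s$ and one at $q$ equals $q^s$, where $s$ is a partial sum of
the coordinates of the infinitesimal character.
\item The infinitesimal characters occurring in $f_r$ lie essentially within
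bounded distance of a single one. This follows from the Leibniz rule.
\item The Satake parameters occurring in $f_r$ become equidistributed for the
Plancherel measure. This follows from the Riemann--Lebesgue lemma.
\end{enumerate}
By (2), the number $s$ is confined to finitely many discs of bounded radius. So
the pair $(p^s,q^s)$ runs through finitely many arcs of bounded length in the
torus $S^1\times S^1$, and by (3) these carry no mass in the limit. Once $f_r$
is known to be nearly cuspidal, Parseval's identity for plane waves counts the
cusp forms on each compact set. A short separate estimate shows that no mass is
lost at infinity.

The principle behind (1) is that of \cite{LV}, and so is the use of the absolute
continuity of the $p$-adic Plancherel measure. The idea of bounding the
non-cuspidal part with several primes, instead of annihilating it, occurs in
\cite{FL}. Statement (3) is an analogue for single test functions of the
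equidistribution theorem of \cite{Sa2}. Counting eigenfunctions by their Fourier
transforms is a device of Berezin \cite{Be} and Li and Yau \cite{LY}, and
Poincar\'e's inequality in the cusp is a classical tool. What appears to be new
is the use of plane waves together with a second prime. The second prime makes
the crude localization (2) sufficient, so that no convolution operator with
prescribed transform has to be constructed. The type $\sigma$ enters only
through the amplitude and causes no extra work. We obtain no remainder term.

Apart from general analysis, we quote only the following classical results:
1) the isomorphisms of Harish-Chandra and Satake, 2) the Plancherel theorems for
scalar functions on $X$ and for the spherical Hecke algebra, 3) Siegel sets and
the discreteness of the cuspidal spectrum.

These are recalled in section 1. Section 2 controls cusp forms near infinity.
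In section 3 we prove (1), and in section 4 we prove (2) and (3) and deduce that
plane waves are asymptotically cuspidal. The two theorems are proved in
section 5.

\section{Preliminaries}

\subsection{}\label{s1.1}
Let $U\subset G$ be the upper unipotent group and $A$ the group of positive
diagonal matrices in $G$, with Lie algebra $\af$. For $g=uak\in UAK$ put
$H(g)=\log a$. We identify $\af^*_\C$ with
$\{\nu\in\C^n\mid\sum\nu_i=0\}$ and denote by $\rho$ half the sum of the
positive roots. Let $e_j$ be the $j$-th elementary symmetric polynomial.

For $0<k<n$ let $U_k$ be the unipotent radical of the standard parabolic
subgroup of type $(k,n-k)$. It is a vector group. The constant term $f_k(g)$ of
a continuous function $f$ on $\Gamma\ba G$ is the mean value of the periodic
function $u\mapsto f(ug)$ on $U_k$. Every maximal rational parabolic subgroup is
conjugate under $\SL_n(\Z)$ to a standard one. Hence $f$ is cuspidal if and only
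if $f(\delta\,\cdot)_k=0$ for all $k$ and all $\delta\in\SL_n(\Z)$.

\subsection{}
Let $\cZ$ be the center of the enveloping algebra $\mathcal U(\gf_\C)$. The
Harish-Chandra isomorphism $D\mapsto\hat D$ maps $\cZ$ onto the symmetric
polynomials on $\af^*_\C$. The order of $D$ is the degree of $\hat D$, and
\begin{equation}\label{1.1}
D\,e^{(\nu+\rho)H(bg)}=\hat D(\nu)\,e^{(\nu+\rho)H(bg)},\qquad b\in K,
\end{equation}
see \cite[Ch.~VIII]{Kn}. In particular
$\hat\Delta(i\xi)=|\xi|^2+|\rho|^2$ for $\xi\in\af^*$.

\subsection{}\label{s1.3}
In this subsection $\Gamma=\Gamma(N)$ with $N\ge3$. Fix distinct primes
$p,q\equiv1\bmod N$. We regard functions on $G$ as functions on $\GL_n^+(\R)$
which are invariant under positive scalars. Let $\Lambda$ be the image in
$G=\GL_n^+(\R)/\R_{>0}$ of the group of all $\gamma\in\GL_n(\Z[1/pq])$ with
$\det\gamma>0$ and $\gamma\equiv1\bmod N$. Since $N\ge3$, its only scalar
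element is $1$. Let $\cH$ be the algebra of $\Gamma$-bi-invariant functions on
$\Lambda$ supported on finitely many double cosets. It acts by bounded operators
on $L^2(\Gamma\ba G)$,
$$hf(g)=\sum_{\gamma\in\Gamma\ba\Lambda}h(\gamma)f(\gamma g).$$
This action commutes with $G$ and with the left translations by $\SL_n(\Z)$.

The map $\gamma\mapsto(\Z_p^n\gamma,\Z_q^n\gamma)$ identifies $\Gamma\ba\Lambda$
with the pairs of homothety classes of lattices, and $\cH$ with the tensor
product of the spherical Hecke algebras of $\PGL_n(\Q_p)$ and $\PGL_n(\Q_q)$.
Thus $\cH$ is the polynomial ring in the classical operators $T_{p,j}$ and
$T_{q,j}$, $0<j<n$ (cf. \cite[Ch.~3]{Sh}). Here
\begin{equation}\label{1.2}
T_{p,j}f(g)=p^{-j(n-j)/2}\sum_{|I|=j}\ \sum_\gamma f(\gamma g),
\qquad I\subset\{1,\dots,n\},
\end{equation}
where $\gamma$ has diagonal entries $p$ at the places in $I$ and $1$ elsewhere,
its entries $\gamma_{ii'}$ with $i<i'$, $i\notin I$, $i'\in I$ run through
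$\{0,N,\dots,(p-1)N\}$, and its other entries are $0$. We have
$T_{p,0}=T_{p,n}=1$ and $T_{p,j}^*=T_{p,n-j}$.

The Satake isomorphism $h\mapsto\hat h$ sends $T_{p,j}$ to $e_j(\alpha)$ and
$T_{q,j}$ to $e_j(\beta)$, where $\alpha,\beta\in\C^n$ and
$\prod\alpha_i=\prod\beta_i=1$. Let $\T$ be the compact torus on which all
$|\alpha_i|=|\beta_i|=1$. By Macdonald \cite[Ch.~V]{Mac} there is a probability
measure $\mu_{\pl}$ on $\T$, absolutely continuous with respect to Haar measure,
such that
\begin{equation}\label{1.3}
h(1)=\int_\T\hat h\,d\mu_{\pl},\qquad h\in\cH.
\end{equation}

In any unitary representation of $G$, the symmetric elements of $\cZ$ are
essentially selfadjoint on the smooth vectors \cite{Seg}. Their spectral
projections therefore commute with $G$ and with the commutant of $G$, and so
with each other and with $\cH$. Thus $\cZ\otimes\cH$ has a joint spectral
resolution $E$ in $L^2(\Gamma\ba G,\sigma)$. It is a projection valued measure
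on the space $\Xi$ of triples $(\nu,\alpha,\beta)$, each entry being taken up to
permutation of its coordinates.

\subsection{}
For $w\in C_c^\infty(X)$, $b\in K$ and $\xi\in\af^*$ put
$\hat w(b,\xi)=\int_Xw(x)e^{(-i\xi+\rho)H(bx)}dx$. Helgason's Plancherel theorem
\cite[Ch.~III, \S1]{He} states that
\begin{equation}\label{1.4}
\int_X|w|^2dx=\int_{\af^*}\int_K|\hat w(b,\xi)|^2\,db\,\varpi(\xi)\,d\xi,
\qquad
\varpi(\xi)=c\prod_{i<j}(\xi_i-\xi_j)\tanh\frac{\pi(\xi_i-\xi_j)}2,
\end{equation}
where $c>0$ and $db$ has mass one. We also have
\begin{equation}\label{1.5}
\int_Ke^{2\rho H(bx)}\,db=1,\qquad x\in X.
\end{equation}
As $r\to\infty$, the density $r^{n-1-d}\varpi(r\xi)$ increases to
$\varpi_\infty(\xi)=c\prod_{i<j}|\xi_i-\xi_j|$. The heat kernel of $X$ on the
diagonal equals $\int e^{-t(|\xi|^2+|\rho|^2)}\varpi(\xi)d\xi$ and is asymptotic
to $(4\pi t)^{-d/2}$ as $t\to0$. Hence
$\int e^{-|\xi|^2}\varpi_\infty(\xi)d\xi=(4\pi)^{-d/2}$, and by homogeneity
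\begin{equation}\label{1.6}
\int_{|\xi|<1}\varpi_\infty(\xi)\,d\xi=C_d.
\end{equation}

\subsection{}\label{s1.5}
Let $\Gamma=\Gamma(N)$ and let $\omega$ be a bounded fundamental domain for
$\Gamma\cap U$ in $U$. Let $\Sf\subset X$ be the Siegel set of points $uaK$ with
$u\in\omega$ and $a_k/a_{k+1}\ge1/2$ for all $k$. The sets $\delta\Sf$, with
$\delta$ running over representatives of $\Gamma\ba\SL_n(\Z)$, cover
$\Gamma\ba X$ with bounded multiplicity \cite[\S\S1, 4]{Bo}. On $\Sf$ the
element $a^{-1}ua$ is bounded. The volume element is
$\prod_{i<j}(a_j/a_i)\,du\,da$, for suitable Haar measures on $U$ and $A$.

\section{Estimates near infinity}

In this section we show that the local density of cusp forms,
$$\kappa_r(x)=\sum_{\lambda_j\le r^2}|\phi_j(x)|^2,\qquad
\int_{\Gamma\ba X}\kappa_r\,dx=N^\Gamma_{\cu}(r^2,\sigma),$$
is essentially bounded by a multiple of $r^d$. Here and below, implied constants
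may depend on $\Gamma$ and $\sigma$, and $t_+=\max(t,0)$.

For the two lemmas we take $\Gamma=\Gamma(N)$ with $N\ge3$. This group is
torsion free. Put
$$Q(x,\epsilon)=\#\{\gamma\in\Gamma\mid\dist(x,\gamma x)\le\epsilon\}.$$

\begin{lem}\label{l2.1}
There exists $C>0$ such that $\kappa_r(x)\le Cr^d+16Cr^{d-1}Q(x,1)$ for all
$x\in X$ and $r\ge8$.
\end{lem}

\begin{proof}
Let $f$ be in the span of the $\phi_j$ with $\lambda_j\le r^2$, so that
$\|\Delta^if\|\ll r^{2i}\|f\|$. Apply Sobolev's inequality and the interior
elliptic estimate on the ball $B(x,1/r)\subset X$, rescaled to radius one. Since
$X$ is homogeneous, we get, uniformly in $x$ and $r$,
$$|f(x)|^2\ll r^d\sum_{i=0}^dr^{-4i}\int_{B(x,1/r)}|\Delta^if|^2
\ll r^dQ(x,2/r)\|f\|^2.$$
The last step holds because the ball covers its image in $\Gamma\ba X$ at most
$Q(x,2/r)$ times. Taking the supremum over $f$, one component at a time, gives
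$\kappa_r(x)\le Cr^dQ(x,2/r)$.

It remains to show that $Q(x,\epsilon)\le1+8\epsilon\,Q(x,1)$ for
$\epsilon\le1/4$. We may assume that some $\gamma\ne1$ moves $x$ by at most
$\epsilon$. As $\gamma$ has infinite order, the points $\gamma^jx$ go to
infinity, in steps of length at most $\epsilon$. So for each integer $m\ge0$ one
of them, say $x_m$, has distance from $x$ between $4m\epsilon$ and
$(4m+1)\epsilon$. The closed balls of radius $\epsilon$ about the $x_m$ are
disjoint, and each contains $Q(x,\epsilon)$ points of $\Gamma x$. At least
$1/(8\epsilon)$ of them lie in the closed unit ball about $x$. Hence
$Q(x,\epsilon)\le8\epsilon\,Q(x,1)$.
\end{proof}

Let $|d\phi|$ be the length of the differential of $\phi\colon G\to V_\sigma$
for the left invariant metric given by the Killing form and the Cartan
involution. The Laplacian of this metric differs from $\Delta$ by a constant on
functions of type $\sigma$. Therefore
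\begin{equation}\label{2.1}
\int_{\Gamma\ba X}|d\phi_j|^2\,dx=\lambda_j+O(1).
\end{equation}

\begin{lem}\label{l2.2}
Let $\delta\in\SL_n(\Z)$, $0<k<n$, $r,Y\ge1$ and $\lambda_j\le r^2$. Then
$$\int_{\Sf\cap\{a_k/a_{k+1}>Y\}}|\phi_j(\delta x)|^2\,dx\ll Y^{-2}r^2.$$
\end{lem}

\begin{proof}
Put $\phi=\phi_j(\delta\,\cdot)$ and fix $a$ in the range of integration. Write
$u=u_1u_2$ with $u_1\in U_k$ and $u_2$ block diagonal and bounded. The function
$u_1\mapsto\phi(u_1u_2a)$ has mean zero on the torus $\Gamma\cap U_k\ba U_k$.
Its first derivatives are $O(Y^{-1}|d\phi|)$, because $\Ad(u_2a)^{-1}$ has norm
$O(Y^{-1})$ on the Lie algebra of $U_k$. Poincar\'e's inequality on this torus,
integrated over $u_2$, gives
$$\int_{\Gamma\cap U\ba U}|\phi(ua)|^2du\ll
Y^{-2}\int_{\Gamma\cap U\ba U}|d\phi(ua)|^2du.$$
Now integrate over $a$, and use \S\ref{s1.5} and \eqref{2.1}.
\end{proof}

\begin{prop}\label{p2.3}
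For every congruence subgroup $\Gamma$ there exists $C>0$ such that
$$\int_{\Gamma\ba X}(\kappa_r-Cr^d)_+\,dx=o(r^d)$$
as $r\to\infty$. In particular $N^\Gamma_{\cu}(r^2,\sigma)=O(r^d)$.
\end{prop}

\begin{proof}
Passing to a subgroup of finite index decreases $\kappa_r$ at most by a constant
factor. So we may assume that $\Gamma=\Gamma(N)$, $N\ge3$. Let $x=uaK\in\Sf$. If
$\dist(x,\gamma x)\le1$, then $a^{-1}\gamma a$ is bounded, that is,
$\gamma_{ij}\ll a_i/a_j$. Counting integer matrices, and using that $\Gamma$ is
normal in $\SL_n(\Z)$, we get
$$Q(\delta x,1)=Q(x,1)\ll\prod_{i<j}a_i/a_j.$$
This bound cancels the volume element. So the integral of $Q(\delta x,1)$ over
the part of $\Sf$ where all $a_k/a_{k+1}\le r^2$ is $O((\log r)^{n-1})$. On this
part we use Lemma \ref{l2.1}, and on the rest of $\Sf$ we use Lemma \ref{l2.2}
with $Y=r^2$. The result is
$$\int_{\Gamma\ba X}(\kappa_r-Cr^d)_+\,dx\ll
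r^{d-1}(\log r)^{n-1}+r^{-2}N^\Gamma_{\cu}(r^2,\sigma).$$
The left hand side is at least
$N^\Gamma_{\cu}(r^2,\sigma)-Cr^d\vol(\Gamma\ba X)$. This gives first the second
assertion and then the first.
\end{proof}

\section{The non-cuspidal spectrum}

In this section we locate the joint spectrum of $\cZ$ and $\cH$ on the
orthogonal complement of the cusp forms. We keep the assumptions of
\S\ref{s1.3}. For $I\subset\{1,\dots,n\}$ write
$\nu_I=\sum_{i\in I}\nu_i$ and $\alpha_I=\prod_{i\in I}\alpha_i$.

Fix $0<k<n$ and put $l=n-k$, $m=\binom nk$. Define $D_j\in\cZ$ and
$h_{p,j}\in\cH$ by
$$\sum_{j=0}^m\hat D_j(\nu)z^j=\prod_{|I|=k}(z-\nu_I),\qquad
\sum_{j=0}^m\hat h_{p,j}(\alpha)z^j=\prod_{|I|=k}(z-\alpha_I),$$
and define $h_{q,j}$ in the same way with $\beta$. Let $a(t)\in A$ be the image
of $\diag(e^t1_k,1_l)$. Fix $g\in G$, and for smooth $f$ on $\Gamma\ba G$ put
$$c_f(t)=e^{-klt/2}f_k(a(t)g).$$
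The next lemma expresses the familiar compatibility of the Harish-Chandra and
Satake isomorphisms with constant terms.

\begin{lem}\label{l3.1}
For all $t\in\R$ we have
$$\sum_j\frac{d^j}{dt^j}\,c_{D_jf}(t)=0,\qquad
\sum_jc_{h_{p,j}f}(t+j\log p)=0,\qquad
\sum_jc_{h_{q,j}f}(t+j\log q)=0.$$
\end{lem}

\begin{proof}
Let $\mf$ be the block diagonal Levi subalgebra and $\uf$ the Lie algebra of
$U_k$. The center $\cZ(\mf)$ of $\mathcal U(\mf_\C)$ acts on left
$U_k$-invariant functions by differentiation on the left. Every $D\in\cZ$ is
congruent modulo $\uf\,\mathcal U(\gf_\C)$ to some $D'\in\cZ(\mf)$. Since $D$ is
central, it may be applied on the left, and so $(Df)_k=D'f_k$. The
Harish-Chandra isomorphism of $\mf$, normalized as in \eqref{1.1}, identifies
$\cZ(\mf)$ with the polynomials in $\nu$ invariant under $S_k\times S_l$. It
takes $D'$ to $\hat D$, and it takes the operator
$F\mapsto\frac{d}{dt}\big|_{t=0}e^{-klt/2}F(a(t)\,\cdot)$ to
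$\nu_1+\dots+\nu_k$. The latter is a root of $\sum\hat D_jz^j$, which proves the
first identity.

Next consider functions which are left invariant under $U_k$ and under the block
diagonal matrices in $\Gamma$ with both blocks of determinant one. Formula
\eqref{1.2}, applied to either block, defines commuting Hecke operators $T'_i$
$(0\le i\le k)$ and $T''_i$ $(0\le i\le l)$ on these functions. Each $\gamma$ in
\eqref{1.2} normalizes $U_k$. Therefore the constant term of
$f(\gamma\,\cdot)$ is $f_k(\gamma\,\cdot)$, and this depends only on the
diagonal blocks of $\gamma$. If $I$ has $i$ elements in the first block and $i'$
in the second, there are $p^{(k-i)i'}$ choices for the remaining block.
Collecting the powers of $p$ we find
$$(T_{p,j}f)_k=\sum_{i+i'=j}\bigl(p^{-li/2}T'_i\bigr)
\bigl(p^{ki'/2}T''_{i'}\bigr)f_k.$$
Define a homomorphism on $\C[\alpha_1,\dots,\alpha_n]^{S_k\times S_l}$ by
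$$e_i(\alpha_1,\dots,\alpha_k)\mapsto p^{-li/2}T'_i,\qquad
e_i(\alpha_{k+1},\dots,\alpha_n)\mapsto p^{ki/2}T''_i.$$
By the formula above, it takes $e_j(\alpha)$ to the operator induced by
$T_{p,j}$ on constant terms, and it takes $\alpha_1\cdots\alpha_n$ to $1$. It
takes $\alpha_1\cdots\alpha_k$ to the operator
$F\mapsto p^{-kl/2}F(a(\log p)\,\cdot)$. Since $\alpha_1\cdots\alpha_k$ is a
root of $\sum\hat h_{p,j}z^j$, the second identity follows. The third is proved
in the same way.
\end{proof}

Let $\cE\subset\Xi$ be the closed set of all $(\nu,\alpha,\beta)$ such that
\begin{equation}\label{3.1}
\alpha_J=p^{\nu_I}\quad\text{and}\quad\beta_{J'}=q^{\nu_I}
\end{equation}
for some subsets $I,J,J'$ with $0<|I|=|J|=|J'|<n$.

\begin{prop}\label{p3.2}
For every $f\in L^2(\Gamma\ba G,\sigma)$ the function $f-E(\cE)f$ is cuspidal.
\end{prop}

\begin{proof}
It suffices to show that the range $B$ of $E(\Omega)$ is cuspidal for each
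compact $\Omega\subset\Xi\setminus\cE$. The algebra $C(\Omega)$ acts boundedly
on $B$, and $\cZ$ and $\cH$ act through it. In particular $\Delta$ is bounded on
$B$, so by elliptic regularity $B$ embeds continuously in the smooth functions.
Since $B$ is stable under left translation by $\SL_n(\Z)$, we need only prove
that $c_f(0)=0$ for all $f\in B$ and all choices of $k$ and $g$.

Let $B'$ be the Banach space of bounded linear maps $B\to V_\sigma$, on which
$C(\Omega)$ acts by composition. Let $\cS$ be the space of smooth solutions
$\ell\colon\R\to B'$ of the monic differential equation
$\sum_j\hat D_j\ell^{(j)}=0$. Initial values identify $\cS$ with the Banach
space $(B')^m$. On it $S=d/dt$ is a bounded operator commuting with $C(\Omega)$,
and translation by $t$ is $e^{tS}$. By Lemma \ref{l3.1}, the function
$\ell_0(t)=(f\mapsto c_f(t))$ lies in $\cS$ and is annihilated by
$$\Phi_p=\sum_j\hat h_{p,j}\,p^{jS}\qquad\text{and}\qquad
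\Phi_q=\sum_j\hat h_{q,j}\,q^{jS}.$$

We may assume $\cS\neq0$. Let $\cA$ be the commutative Banach algebra of
operators on $\cS$ generated by $C(\Omega)$ and $S$. A character of $\cA$ is
given on $C(\Omega)$ by a point $(\nu,\alpha,\beta)\in\Omega$. It sends $S$ to a
root of $\sum\hat D_j(\nu)z^j$, that is, to some $\nu_I$ with $|I|=k$. Its
values at $\Phi_p$ and $\Phi_q$ are then
$$\prod_{|J|=k}(p^{\nu_I}-\alpha_J)\qquad\text{and}\qquad
\prod_{|J'|=k}(q^{\nu_I}-\beta_{J'}).$$
These are not both zero, because $\Omega$ does not meet $\cE$. Thus no maximal
ideal of $\cA$ contains both $\Phi_p$ and $\Phi_q$. So they generate the unit
ideal, and $\ell_0=0$.
\end{proof}

\section{Plane waves}

In this section we introduce the test functions and prove that they are
asymptotically cuspidal. For $(b,\xi)\in K\times\af^*$ define a real analytic
phase function on $X$ by $\psi(x)=\xi(H(bx))$. We call $(b,\xi)$ {\it generic}
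if the $\xi_i$ are distinct and $\psi(\gamma x)-\psi(x)$ is a non-constant
function of $x$ for every non-scalar $\gamma\in\GL_n^+(\Q)$.

\begin{lem}\label{l4.1}
Almost every $(b,\xi)$ is generic.
\end{lem}

\begin{proof}
There are countably many $\gamma$, so fix one. Choose $b$ whose last row $w$ is
not proportional to $w\gamma$, and let $\xi$ be the last coordinate on $\af$.
Then $\psi(g)=\log\|wg\|$, and $\|w\gamma g\|/\|wg\|$ is unbounded on $G$. Hence
there are $x,y\in X$ for which $\psi(\gamma x)-\psi(x)-\psi(\gamma y)+\psi(y)$
is not identically zero as a function of $(b,\xi)$. This function is real
analytic on the connected manifold $K\times\af^*$, so its zeros form a null set.
\end{proof}

Let $v\colon G\to V_\sigma$ be smooth and compactly supported, with
$v(gk)=\sigma(k)^{-1}v(g)$. For a congruence subgroup $\Gamma$ and $r\ge1$ put
\begin{equation}\label{4.1}
f_r(g)=\sum_{\gamma\in\Gamma}e^{ir\psi(\gamma g)}v(\gamma g).
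\end{equation}
In this section implied constants may depend on $b$, $\xi$ and $v$. Clearly
$\|f_r\|=O(1)$.

\begin{lem}\label{l4.2}
If $D\in\cZ$ has order $j$, then $\|Df_r-\hat D(ir\xi)f_r\|=O(r^{j-1})$.
\end{lem}

\begin{proof}
By the Leibniz rule, $e^{-ir\psi}D(e^{ir\psi}v)$ is a polynomial in $r$ of
degree at most $j$. Its coefficient of $r^j$ is $v$ times a scalar function
which does not depend on $v$. Replacing $v$ by $e^{\rho H(bg)}$ and using
\eqref{1.1}, we see that this function is the coefficient of $r^j$ in
$\hat D(ir\xi)$. So $(D-\hat D(ir\xi))(e^{ir\psi}v)$ is uniformly $O(r^{j-1})$
and has fixed compact support. Now sum over $\Gamma$.
\end{proof}

\begin{lem}\label{l4.3}
Let $\Gamma=\Gamma(N)$, $N\ge3$, and let $(b,\xi)$ be generic. For every
$h\in\cH$,
$$\lim_{r\to\infty}\langle hf_r,f_r\rangle=h(1)\int_X|v|^2dx.$$
\end{lem}

\begin{proof}
Unfolding gives
$$\langle hf_r,f_r\rangle=\sum_{\gamma\in\Lambda}h(\gamma)\int_X
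e^{ir(\psi(\gamma x)-\psi(x))}\langle v(\gamma x),v(x)\rangle\,dx.$$
Only a finite set of $\gamma$, independent of $r$, contributes. For $\gamma\ne1$
the phase is analytic and non-constant, so its differential is nonzero almost
everywhere. It therefore pushes the density
$\langle v(\gamma x),v(x)\rangle dx$ forward to an integrable density on $\R$.
By the Riemann--Lebesgue lemma the integral tends to $0$.
\end{proof}

We can now prove the result on which the paper rests.

\begin{theo}\label{th4.4}
Let $\Gamma$ be a congruence subgroup and let $(b,\xi)$ be generic. Then the
distance from $f_r$ to $L^2_{\cu}(\Gamma\ba G,\sigma)$ tends to $0$ as
$r\to\infty$.
\end{theo}

\begin{proof}
Choose $\Gamma(N)\subset\Gamma$ with $N\ge3$. The series \eqref{4.1} for
$\Gamma$ arises from the one for $\Gamma(N)$ by summing the left translates over
$\Gamma(N)\ba\Gamma$. This operation is bounded and preserves cuspidality. So we
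may assume $\Gamma=\Gamma(N)$. Let $\mu_r=\|E(\cdot)f_r\|^2$ be the spectral
measure of $f_r$ on $\Xi$. By Proposition \ref{p3.2} we have to show that
$\mu_r(\cE)\to0$.

We begin with the infinite place. Fix $R\ge1$ and let $r\ge R$. By Lemma
\ref{l4.2} we have $\int|e_j(\nu)-e_j(ir\xi)|^2d\mu_r\ll r^{2j-2}$. By
Chebyshev's inequality,
\begin{equation}\label{4.2}
|e_j(\nu/r)-e_j(i\xi)|\le R/r,\qquad j=1,\dots,n,
\end{equation}
holds outside a set of $\mu_r$-measure $O(R^{-2})$. Suppose that $\nu$ satisfies
\eqref{4.2}. Then each $z=\nu_k/r$ is a root of a monic polynomial whose
coefficients are within $R/r$ of those of $\prod_j(z-i\xi_j)$. Hence $z=O(1)$
and $\prod_j|z-i\xi_j|\ll R/r$. As the $\xi_j$ are distinct, $\nu_k$ is within
$O(R)$ of some $ir\xi_j$. Consequently there are a finite set
$\Sigma\subset\R$ and a constant $C$, depending only on $\xi$, such that every
$\nu_I$ has the form
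\begin{equation}\label{4.3}
\nu_I=ir\eta+z,\qquad\eta\in\Sigma,\quad|z|\le CR.
\end{equation}

Now we turn to the two primes. Let $\mu'_r$ be the image of $\mu_r$ under
$(\nu,\alpha,\beta)\mapsto(\alpha,\beta)$. All $\mu'_r$ and $\mu_{\pl}$ are
carried by one compact set $\Theta$, the union of the spectrum of $\cH$ in
$L^2(\Gamma\ba G,\sigma)$ and the image of $\T$. On $\Theta$ the functions
$\hat h$ form a unital algebra which separates points and is closed under
conjugation. By Lemma \ref{l4.3}, \eqref{1.3} and the Stone--Weierstrass
theorem, $\mu'_r$ converges weakly to a multiple $\mu'$ of $\mu_{\pl}$.

For $\zeta\in S^1\times S^1$ let $Z_\zeta$ be the set of
$(\alpha,\beta)\in\Theta$ such that
$$(\alpha_J,\beta_{J'})=(\zeta_1p^z,\zeta_2q^z)$$
for some $z$ with $|z|\le CR$ and some nonempty proper subsets $J,J'$. On $\T$
this forces $z$ to be imaginary, so the right hand side lies on an arc in
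$S^1\times S^1$. The map $(\alpha,\beta)\mapsto(\alpha_J,\beta_{J'})$ is a
surjective homomorphism $\T\to S^1\times S^1$, so the preimage of an arc is a
Haar null set. Thus $\mu'(Z_\zeta)=0$ for every $\zeta$. We claim that
\begin{equation}\label{4.4}
\lim_{r\to\infty}\ \sup_\zeta\mu'_r(Z_\zeta)=0.
\end{equation}
By compactness it is enough to consider sequences $r_i\to\infty$ and
$\zeta^{(i)}\to\zeta$. The measures $\mu'_{r_i}\otimes\delta_{\zeta^{(i)}}$
converge weakly to $\mu'\otimes\delta_\zeta$, and the set
$\{(\theta,\zeta')\mid\theta\in Z_{\zeta'}\}$ is closed. Hence
$\limsup\mu'_{r_i}(Z_{\zeta^{(i)}})\le\mu'(Z_\zeta)=0$, as claimed.

Finally, let a point of $\cE$ in the support of $\mu_r$ satisfy \eqref{4.2}. By
\eqref{3.1} and \eqref{4.3}, its component $(\alpha,\beta)$ lies in $Z_\zeta$
with $\zeta=(p^{ir\eta},q^{ir\eta})$ for some $\eta\in\Sigma$. Therefore
$$\mu_r(\cE)\le O(R^{-2})+|\Sigma|\,\sup_\zeta\mu'_r(Z_\zeta).$$
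Let $r\to\infty$, using \eqref{4.4}, and then let $R\to\infty$.
\end{proof}

\section{Proof of the main theorem}

In this section we count cusp forms, first on compact sets and then on the whole
quotient. Let $\Gamma$ and $\sigma$ be as in Theorem \ref{th0.1} and put
$Z_\Gamma=\Gamma\cap\{\pm1\}$. The group $\Gamma/Z_\Gamma$ acts effectively on
$X$. Let $\cF\subset X$ be an open Dirichlet domain for it, so that the
translates of $\cF$ are disjoint and cover $X$ up to a null set.

\begin{prop}\label{p5.1}
For every real valued $\chi\in C_c^\infty(\cF)$ we have
$$\lim_{r\to\infty}r^{-d}\int_\cF\chi^2\kappa_r\,dx
=\dim(\sigma)\,C_d\int_\cF\chi^2\,dx.$$
\end{prop}

\begin{proof}
Let $v_1,\dots,v_{\dim\sigma}$ be an orthonormal basis of $V_\sigma$ and put
$s_i(uak)=\sigma(k)^{-1}v_i$. The functions
$w_{ij}=\chi\langle\phi_j,s_i\rangle$ belong to $C_c^\infty(X)$. By \eqref{1.4},
\begin{equation}\label{5.1}
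r^{-d}\int_\cF\chi^2\kappa_r\,dx=\sum_i\int_{\af^*}\int_K\
\sum_{\lambda_j\le r^2}|\hat w_{ij}(b,r\xi)|^2\,db\ r^{n-1-d}\varpi(r\xi)\,d\xi.
\end{equation}

Fix $L>1$ and consider first the range $|\xi|>L$. The Laplacian of $X$
multiplies $\hat w(b,\xi)$ by $|\xi|^2+|\rho|^2$. So for $\lambda_j\le r^2$ it
follows from \eqref{1.4} and \eqref{2.1} that
$$\int_{|\xi|>Lr}\int_K|\hat w_{ij}(b,\xi)|^2\,db\,\varpi(\xi)\,d\xi
\le(Lr)^{-2}\int_X|dw_{ij}|^2dx\ll_\chi L^{-2}.$$
By Proposition \ref{p2.3} there are $O(r^d)$ such $j$. Hence this range
contributes $O_\chi(L^{-2})$ to \eqref{5.1}.

Now let $|\xi|\le L$. Fix $i$ and form the series \eqref{4.1} with the amplitude
$$v(g)=|Z_\Gamma|^{-1}\chi(g)\,e^{\rho H(bg)}s_i(g).$$
Since $\sigma$ is trivial on $Z_\Gamma$, we have
$f_r(g)=\chi(g)e^{(ir\xi+\rho)H(bg)}s_i(g)$ over $\cF$. Thus
$$\hat w_{ij}(b,r\xi)=\langle\phi_j,f_r\rangle,\qquad
\|f_r\|^2=I(b):=\int_\cF\chi(x)^2e^{2\rho H(bx)}dx.$$
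The inner sum in \eqref{5.1} is therefore $\|\Pi_rf_r\|^2\le I(b)$, where
$\Pi_r$ is the product of the projection onto $L^2_{\cu}$ and the spectral
projection of $\Delta$ for $(-\infty,r^2]$. These two projections commute. Let
$(b,\xi)$ be generic. By Theorem \ref{th4.4} the first of them changes $f_r$ by
$o(1)$. By Lemma \ref{l4.2} we have $\|(\Delta-r^2|\xi|^2)f_r\|=O(r)$. It
follows that
$$\lim_{r\to\infty}\|\Pi_rf_r\|^2=
\begin{cases}I(b),&|\xi|<1,\\0,&|\xi|>1.\end{cases}$$
By Lemma \ref{l4.1} and dominated convergence, the contribution of $|\xi|\le L$
to \eqref{5.1} tends to
$$\dim(\sigma)\int_KI(b)\,db\int_{|\xi|<1}\varpi_\infty(\xi)\,d\xi
=\dim(\sigma)\,C_d\int_\cF\chi^2dx,$$
where we have used \eqref{1.5} and \eqref{1.6}. Letting $L\to\infty$ completes
the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th0.1}]
Let $\chi\in C_c^\infty(\cF)$ with $0\le\chi\le1$. By Proposition \ref{p2.3},
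$$0\le N^\Gamma_{\cu}(r^2,\sigma)-\int_\cF\chi^2\kappa_r\,dx
=\int_\cF(1-\chi^2)\kappa_r\,dx\le Cr^d\int_\cF(1-\chi^2)\,dx+o(r^d),$$
with $C$ independent of $\chi$. Divide by $r^d$, apply Proposition \ref{p5.1},
and let $\chi$ increase to $1$ on $\cF$. Since $\vol(\cF)=\vol(\Gamma\ba X)$ is
finite, we obtain
$$\lim_{r\to\infty}r^{-d}N^\Gamma_{\cu}(r^2,\sigma)
=\dim(\sigma)\,C_d\vol(\Gamma\ba X).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{th0.2}]
The space $\R_{>0}\GL_n(\Q)\ba\GL_n(\A)/K_f$ is a finite disjoint union of
quotients $\Gamma_i\ba G$, where $\Gamma_i=\SL_n(\Q)\cap g_iK_fg_i^{-1}$ and
$g_i\in\GL_n(\A_f)$. A function on it is cuspidal if and only if it is so on
each component \cite[\S4]{BJ}. Moreover $-1\in\Gamma_i$ exactly when $n$ is even
and $-1\in K_f$. By multiplicity one \cite{Sk}, the sum in Theorem \ref{th0.2}
equals $\sum_iN^{\Gamma_i}_{\cu}(\lambda,\sigma)$. Now apply Theorem \ref{th0.1}
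to each $\Gamma_i$.
\end{proof}

\end{document}
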